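\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of Karam's theorem on ranks of tensors arising from partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_1,\dots,R_h,R$ be non-empty families of partitions of $\{1,\dots,d\}$. Karam determined when bounds on all the $R_i$-ranks of an order-$d$ tensor force a bound on its $R$-rank. We deduce both directions of his theorem from one elementary statement: any $m$ tensors on subsets of $d$ variables can be expressed through at most $m^{2^{d-1}}$ tensors whose products satisfy no linear relation. The proof is self-contained, works over every field, and gives polynomial bounds.
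\end{abstract}

\tableofcontents

\section{Introduction}

We fix an arbitrary field $\F$, an integer $d\ge 2$ and positive integers $n_1,\dots,n_d$. For $J\subset[d]$ we put $X_J=\prod_{j\in J}[n_j]$, and we write $x(J)$ for the projection of a point $x$ to $X_J$. An \emph{order-$d$ tensor} is a function $X_{[d]}\to\F$. None of our bounds depends on $\F$, and the upper bounds do not depend on the $n_j$.

\subsection{Ranks defined by families of partitions}

The following ranks were introduced by Naslund \cite{Naslund}.

\begin{definition}
For a partition $P$ of $[d]$, a \emph{$P$-product} is a tensor of the form $\prod_{J\in P}a_J(x(J))$. The functions $a_J:X_J\to\F$ are its \emph{factors}. For a non-empty family $R$ of partitions of $[d]$, an \emph{$R$-decomposition} of $T$ writes $T$ as a sum in which each term is a $P$-product for some $P\in R$, possibly depending on the term. The \emph{$R$-rank} $\rk_R T$ is the least number of terms in such a sum.
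\end{definition}

The tensor rank, Tao's slice rank \cite{Tao} and Naslund's partition rank are special cases. They come respectively from the partition into singletons, the bipartitions with a singleton part, and all bipartitions.

A partition $P$ is \emph{finer} than a partition $Q$ if each part of $P$ lies in a part of $Q$. Grouping factors shows that every $P$-product is then a $Q$-product. For families, $R'\prec R$ means that each partition in $R'$ is finer than some partition in $R$, and so implies $\rk_R T\le\rk_{R'}T$.

The partition $P_1\wedge\dots\wedge P_h$ consists of the non-empty sets $J_1\cap\dots\cap J_h$ with $J_i\in P_i$. Any partition finer than all the $P_i$ is finer than it. We put
\[R_1\wedge\dots\wedge R_h=\{P_1\wedge\dots\wedge P_h : P_1\in R_1,\dots,P_h\in R_h\}.\]

Finally, when all the $n_j$ equal $n$, the \emph{identity tensor} $\Delta_J:[n]^J\to\F$ is the indicator function of the points whose coordinates are all equal, and $\Delta_P$ is the $P$-product $\prod_{J\in P}\Delta_J(x(J))$.

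\subsection{Earlier work}

Karam \cite[Theorem 1.10]{Karam} proved that bounds on all the $R_i$-ranks force a bound on the $R$-rank exactly when $R_1\wedge\dots\wedge R_h\prec R$. A special case, in which the tensor rank is bounded in terms of the matrix ranks along a separating collection of bipartitions, appears in earlier work of Draisma, Kushilevitz and Weinreb \cite[Section 3]{DKW}.

The necessity of the condition is tied to a problem of Naslund \cite[Problem 13]{Naslund}, which asks for $\rk_R\Delta_P$ when $P$ is finer than no partition in $R$. Karam obtained the lower bound $n^{c(d)}$ with $c(d)=3^{-2^{d+1}}$. Zhu, Ren and Liu \cite[Section 1.1]{ZRL} report that Peng has since obtained linear lower bounds. We know Peng's work only through their account, and we claim no quantitative novelty for our lower bound.

Karam proves each direction by an induction on $d$ and on the largest part of the partitions involved, using dual functions of small support to fragment that part. For necessity the inductive step splits into two cases. For sufficiency it contains a second induction, which calls on the theorem in lower order repeatedly, and there is then an induction on $h$. No explicit upper bound is stated.

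\subsection{Main results}

We prove the two directions in the following form.

\begin{theorem}\label{lower}
Let $R$ be a non-empty family of partitions of $[d]$, and let $P$ be a partition of $[d]$ which is finer than no partition in $R$. Then $\rk_R\Delta_P\ge n^{1/(d2^d)}$ for every $n\ge1$.
\end{theorem}

\begin{theorem}\label{upper}
Let $R_1,\dots,R_h$ be non-empty families of partitions of $[d]$, and let $k_1,\dots,k_h$ be positive integers. If an order-$d$ tensor $T$ has $\rk_{R_i}T\le k_i$ for all $i$, then
\[\rk_{R_1\wedge\dots\wedge R_h}T\le\big(d(k_1+\dots+k_h)\big)^{d2^{d-1}}.\]
\end{theorem}

Since $d2^d\le 3^{2d}\le 3^{2^{d+1}}$, they give Karam's theorem at full strength, with a larger exponent in its first item and a polynomial bound in its second.

\begin{theorem}\label{main}
Let $h\ge1$, let $R_1,\dots,R_h,R$ be non-empty families of partitions of $[d]$, and put $R_{[h]}=R_1\wedge\dots\wedge R_h$.
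\begin{enumerate}
\item If $R_{[h]}\nprec R$, then for every $n\ge 1$ some $T:[n]^d\to\F$ has $\rk_{R_i}T=1$ for all $i$ and $\rk_RT\ge n^{1/(d2^d)}$.
\item If $R_{[h]}\prec R$, then for all positive integers $k_1,\dots,k_h$, every order-$d$ tensor $T$ with $\rk_{R_i}T\le k_i$ for all $i$ has $\rk_RT\le(d(k_1+\dots+k_h))^{d2^{d-1}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first item, choose $P\in R_{[h]}$ finer than no partition in $R$. As $P$ is finer than a partition in each $R_i$, the non-zero tensor $\Delta_P$ has $R_i$-rank $1$ for all $i$, and Theorem \ref{lower} bounds its $R$-rank. The second item follows from Theorem \ref{upper}, because $\rk_RT\le\rk_{R_{[h]}}T$.
\end{proof}

The idea is to rewrite all the given decompositions in terms of a single family of tensors whose products are linearly independent. Both theorems then follow by comparing coefficients. The family is built by repeating one replacement step, which makes no reference to $T$ or to the families of partitions. This takes the place of the dual functions and of all the inductions described above.

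Two ingredients come from elsewhere. Breaking up a largest factor by fixing the other variables is the idea behind Karam's fragmentation \cite[Proposition 2.5]{Karam}. Slices of factors also appear in Sheshadri's test for the vanishing of a sum of products \cite[Section 13]{Sheshadri}. Trading a generator for generators of lower degree until the family behaves independently is the regularisation scheme used by Green and Tao \cite{GT} and by Ananyan and Hochster \cite{AH}; see \cite{MW} for a recent weak form. What we add is that a relation on as few variables as possible can be solved by evaluating at a single point, and that counting pairs then bounds the whole process.

Section \ref{S:free} constructs the family. Sections \ref{S:lower} and \ref{S:upper} deduce Theorems \ref{lower} and \ref{upper}, and can be read in either order.

\section{Free families of tensors}\label{S:free}

From now on a \emph{tensor} is a function $X_J\to\F$ for a specified non-empty set $J\subset[d]$. We call $J$ its \emph{scope} and $|J|$ its \emph{order}. Families of tensors are finite and indexed, so two distinct members may be equal as functions.

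\begin{definition}
Let $G$ be a family of tensors and let $S\subset[d]$. A \emph{monomial on $S$} is a set $M$ of members of $G$ whose scopes are pairwise disjoint and have union $S$. The partition of $S$ into these scopes is the \emph{type} of $M$. We write $[M]:X_S\to\F$ for the product of the members of $M$, with $[\emptyset]=1$.

The family $G$ \emph{generates} a tensor $a$ with scope $S$ if $a=\sum_Mc_M[M]$ for some $c_M\in\F$, where $M$ runs over the monomials on $S$. It is \emph{free} if, for each $S$, the functions $[M]$ indexed by the monomials on $S$ are linearly independent.
\end{definition}

When $G$ is free, the expression $a=\sum_Mc_M[M]$ is unique. We call it the \emph{expansion} of $a$, and say that $M$ \emph{occurs} in $a$ if $c_M\ne0$.

A union of monomials on disjoint sets is a monomial. Multiplying out therefore shows that if $G'$ generates every member of $G$, then it generates every tensor that $G$ generates. It also gives the link between free families and ranks.

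\begin{lemma}\label{types}
If a free family generates all the factors in an $R$-decomposition of $T$, then it generates $T$, and the type of every monomial occurring in $T$ is finer than some partition in $R$.
\end{lemma}

\begin{proof}
Replace each factor by its expansion and multiply out. A $P$-product contributes only monomials whose type is finer than $P$. By uniqueness, collecting terms gives the expansion of $T$.
\end{proof}

\subsection{An example}

A linear relation between products allows us to exchange a tensor for tensors of smaller order.

\begin{example}
Suppose that
\[g(x,y)\big(a(z,w)+b(z)c(w)\big)=e(x,z)f(y,w).\]
If the bracket takes a value $\lambda\ne0$ at some point $(z_0,w_0)$, then
\[g(x,y)=\lambda^{-1}e(x,z_0)f(y,w_0),\]
so $g$ can be exchanged for one slice of $e$ and one slice of $f$. If the bracket vanishes identically, then it is itself a relation on fewer variables, and we work with that relation instead.
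\end{example}

\subsection{The construction of a free family}

\begin{proposition}\label{free}
Let $m\ge1$, and let $A$ be a family of at most $m$ tensors. Then some free family with at most $m^{2^{d-1}}$ members generates every member of $A$.
\end{proposition}

\begin{proof}
We start with $G=A$, and repeat the following step as long as $G$ is not free.

\medskip\noindent\emph{The step.} Choose a relation $\sum_Mc_M[M]=0$ between one or more distinct monomials on a set $S$, with all $c_M\ne0$ and with $|S|$ as small as possible. Since $[\emptyset]=1$, the set $S$ is non-empty. Among the members of these monomials let $g$ have the largest order, and let $J$ be its scope. The relation reads
\[gU+\sum_{M\not\ni g}c_M[M]=0,\qquad\text{where}\quad U=\sum_{M\ni g}c_M[M\setminus\{g\}].\]
Here $U$ is a non-trivial combination of distinct monomials on $S\setminus J$. By the minimality of $|S|$, there is a point $u\in X_{S\setminus J}$ with $U(u)\ne0$. (If $S=J$, then $U$ is a non-zero constant.) Setting $x(S\setminus J)=u$ gives
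\begin{equation}\label{solve}
g(x(J))=-\frac1{U(u)}\sum_{M\not\ni g}c_M[M](x(J),u).
\end{equation}

Let $f$ be a member of a monomial on the right-hand side, so that $f\ne g$, and let $K$ be its scope. The substitution leaves $f$ unchanged if $K\subset J$, and turns it into a scalar if $K\cap J=\emptyset$. Otherwise it turns $f$ into a slice $f_u$ with scope $K\cap J$, and
\begin{equation}\label{drop}
|K\cap J|<|K|\le|J|.
\end{equation}
Remove $g$ from $G$, and add these slices $f_u$ as new members, one for each such $f$. By \eqref{solve} the new family generates $g$, so it still generates every member of $A$.

\medskip\noindent\emph{The count.} Label the new member $f_u$ by the ordered pair $(g,f)$. A member is removed at most once, so no label is used twice. By \eqref{drop}, both $g$ and $f$ have larger order than $f_u$.

After any finite number of steps, let $N_t$ be the number of members of order at least $t$ that have appeared so far, including those since removed. Each of them either comes from $A$ or is labelled by two distinct members of order at least $t+1$. Hence
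\[N_d\le m,\qquad N_t\le m+N_{t+1}(N_{t+1}-1)\quad(1\le t<d).\]
As $m+y(y-1)\le y^2$ for $y\ge m$, we obtain in turn $N_{d-1}\le m^2$, $N_{d-2}\le m^4$, and so on down to $N_1\le m^{2^{d-1}}$. Every step removes a different member, so the process stops. The final family is free and has at most $m^{2^{d-1}}$ members.
\end{proof}

\section{Lower bounds for products of identity tensors}\label{S:lower}

In this section all the $n_j$ equal $n$.

\subsection{A single identity tensor}

Like Karam, we use Naslund's lower bound on the partition rank of a diagonal tensor \cite[Lemma 11]{Naslund}. For completeness we include a proof, which follows the contraction argument of Tao \cite{Tao} and Naslund. A tensor with scope $J$ is \emph{split} if it has the form $a(x(I))b(x(J\setminus I))$ with $\emptyset\ne I\subsetneq J$. It is \emph{diagonal} if it vanishes wherever $\Delta_J$ does.

\begin{lemma}[Naslund]\label{diagonal}
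A diagonal tensor which is a sum of $k$ split tensors has at most $k$ non-zero entries.
\end{lemma}

\begin{proof}
We use induction on the size of the scope $J$. If $|J|=1$, there are no split tensors, so the sum is zero. Otherwise fix $j\in J$, and write each term so that $j\in I$. Suppose that $r$ terms have $I=\{j\}$. The vectors orthogonal to their $r$ factors $a$ form a subspace of $\F^n$ of dimension $s\ge n-r$. This subspace projects surjectively onto some $s$ of the coordinates, so it contains a vector $v$ with at most $r$ zero coordinates.

Multiply the decomposition by $v(x_j)$ and sum over $x_j$. The $r$ terms vanish, and the other $k-r$ remain split. Their sum is diagonal with scope $J\setminus\{j\}$, so it has at most $k-r$ non-zero entries. By the choice of $v$, the original tensor has at most $r$ more.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{lower}]
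Let $k=\rk_R\Delta_P$. Apply Proposition \ref{free} to the factors of an $R$-decomposition of $\Delta_P$ with $k$ terms, together with the tensors $\Delta_J$ for $J\in P$. This gives a free family $G$ which generates all of them, with $|G|\le(d(k+1))^{2^{d-1}}$.

The expansion of $\Delta_P$ is the product of the expansions of the $\Delta_J$. There is no cancellation in this product, since different choices of one monomial on each $J\in P$ have different unions. If a monomial with a single member occurred in every $\Delta_J$, then a monomial of type $P$ would occur in $\Delta_P$, contrary to Lemma \ref{types}.

Hence for some $J\in P$, every monomial occurring in $\Delta_J$ has at least two members. Fix $j\in J$, and group these monomials according to the member whose scope contains $j$. This writes $\Delta_J$ as a sum of at most $|G|$ split tensors, so Lemma \ref{diagonal} gives
\[n\le(d(k+1))^{2^{d-1}}.\]
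If $k\ge2$, then $d(k+1)\le k^{d-1}k^2\le k^{2d}$, and so $n\le k^{d2^d}$ as required.

As $\Delta_P\neq0$, the only other case is $k=1$. Then $\Delta_P=a(x(I))b(x([d]\setminus I))$ for a set $I$ such that some part of $P$ meets both $I$ and its complement. If $n\ge2$, then $a(1,\dots,1)$ and $b(2,\dots,2)$ are non-zero, because $\Delta_P(1,\dots,1)=\Delta_P(2,\dots,2)=1$. But $\Delta_P$ vanishes at the point equal to $1$ on $I$ and to $2$ elsewhere. So $n=1$, and the bound holds again.
\end{proof}

\section{Upper bounds for the common refinement}\label{S:upper}

We treat all $h$ decompositions at once.

\begin{proof}[Proof of Theorem \ref{upper}]
For each $i$, choose an $R_i$-decomposition of $T$ with at most $k_i$ terms. Together these have at most $m=d(k_1+\dots+k_h)$ factors. By Proposition \ref{free}, all these factors are generated by a free family $G$ with $|G|\le m^{2^{d-1}}$.

Let $M$ be a monomial occurring in $T$. By Lemma \ref{types}, for each $i$ the type of $M$ is finer than some $P_i\in R_i$. It is therefore finer than $P_1\wedge\dots\wedge P_h$. Thus the expansion of $T$ is already an $(R_1\wedge\dots\wedge R_h)$-decomposition.

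A monomial on $[d]$ is determined by naming, for each $j\in[d]$, its member whose scope contains $j$. The expansion therefore has at most $|G|^d\le m^{d2^{d-1}}$ terms.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AH} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020), 291--309.

\bibitem{DKW} J. Draisma, E. Kushilevitz and E. Weinreb, \emph{Partition arguments in multiparty communication complexity}, arXiv:0909.5684 (2009).

\bibitem{GT} B. Green and T. Tao, \emph{The distribution of polynomials over finite fields, with applications to the Gowers norms}, Contrib. Discrete Math. \textbf{4} (2009), no. 2, 1--36.

\bibitem{Karam} T. Karam, \emph{The interplay between bounded ranks of tensors arising from partitions}, arXiv:2310.11356 (2023).

\bibitem{MW} G. Moshkovitz and D. Woodruff, \emph{A weak regularity lemma for polynomials}, arXiv:2509.21536 (2025).

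\bibitem{Naslund} E. Naslund, \emph{The partition rank of a tensor and $k$-right corners in $\mathbb{F}_q^n$}, J. Combin. Theory Ser. A \textbf{174} (2020), 105190; arXiv:1701.04475.

\bibitem{Sheshadri} K. Sheshadri, \emph{Coefficient-space computation and arithmetic tensor complexity: Deterministic algorithms, integral descent, and smoothability}, arXiv:2612.00999 (2026).

\bibitem{Tao} T. Tao, \emph{A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound}, blog post, What's new (2016).

\bibitem{ZRL} Z. Zhu, J. Ren and Q. Liu, \emph{Sharp two-cut trade-offs and three-cut separations for restricted partition rank}, arXiv:2612.31998 (2026).

\end{thebibliography}

\end{document}
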